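\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Ga{\mathbb{G}_a}
\def\m{\mathfrak{m}}
\def\ov{\overline}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[An elementary construction of the Hodge-Newton filtration]{An elementary construction of the Hodge-Newton filtration of $p$-divisible groups}
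\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem: a $p$-divisible group with unramified additional structures, over a complete rank one valuation ring of mixed characteristic, has a Hodge-Newton filtration whenever a break point of its Newton polygon lies on its Hodge polygon. The subgroup is constructed as the graph of a power series, by successive approximation in the formal group. The proof uses neither crystalline deformation theory, nor $p$-adic Hodge theory, nor Rapoport-Zink spaces, and it works for every prime $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One reason to study Hodge-Newton filtrations comes from the cohomology of Shimura varieties. Mantovan \cite{Man} showed that if the $p$-divisible groups parametrized by a Rapoport-Zink space carry such a filtration, then the cohomology of the space is parabolically induced. The corresponding Newton stratum then contributes no supercuspidal representations. Shen \cite{Sh} constructed the filtration under the natural hypothesis on the polygons, and so extended this conclusion to more Shimura varieties. This paper gives a simpler construction.

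The subject begins with Katz \cite{Ka}, who decomposed an $F$-crystal over a perfect field at any break point of its Newton polygon lying on its Hodge polygon. Additional structures were treated by Kottwitz \cite{Ko} and by Mantovan and Viehmann \cite{MV}. For a $p$-divisible group, the problem is then to lift one factor of the decomposition to characteristic $0$.

Here the additional structures are an action $\iota$ of the ring of integers $O_F$ of a finite unramified extension $F|\Q_p$ (the EL case), possibly with a compatible principal polarization $\lambda$ (the PEL cases). The definitions are recalled in section 3. We state the theorem in the PEL cases.

\begin{theorem}[\cite{Sh}, Theorems 1.1 and 5.4]\label{main}
Let $K|\Q_p$ be complete and discretely valued, with perfect residue field $k$, and let $(H,\iota,\lambda)$ be a $p$-divisible group with additional structures over $O_K$. Suppose that a break point $x$ of its Newton polygon lies on its Hodge polygon. Let $\hat x$ be the symmetric point, and suppose that $x$ is not to the right of $\hat x$. Then $H$ has exactly one pair of $O_F$-stable $p$-divisible subgroups $H_1\subset H_2$ with the following properties.
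\begin{enumerate}
\item The polarization identifies $H_1$ with $(H/H_2)^D$, and $H_2$ with $(H/H_1)^D$.
\item The filtration $H_{1,k}\subset H_{2,k}\subset H_k$ splits $O_F$-linearly.
\item The Newton, Hodge and Harder-Narasimhan polygons of $H$ pass through $x$ and $\hat x$. These points cut each of them into the corresponding polygons of $H_1$, $H_2/H_1$ and $H/H_2$.
\end{enumerate}
If $x=\hat x$, then $H_1=H_2$.
\end{theorem}

We also prove the EL version, and the version for ``modular'' groups over valuation rings that need not be discrete (\cite{Sh}, Theorem 5.7). See Theorems \ref{EL} and \ref{general}.

There are two earlier approaches. The first is due to Moonen \cite{Mo} for $\mu$-ordinary groups, and to Mantovan and Viehmann \cite{MV} when the two polygons agree on one side of $x$. It finds a subobject of the filtered crystal of the universal deformation, in Faltings's description, and returns to $p$-divisible groups by crystalline Dieudonn\'e theory. The introduction of \cite{Sh} records the expectation that this method works in general. The second approach is Shen's. It uses admissible filtered isocrystals and Fargues's comparison theorems \cite{F2} to show that $x$ is a break point of the Harder-Narasimhan polygon, and then assembles subgroups of the $H[p^m]$ into a $p$-divisible group. Non-discrete valuations are reached by semicontinuity on a Rapoport-Zink space. Marrama \cite{Mar} filled a gap in the assembling step and extended this method to ramified $F$. Hong \cite{Ho} treated groups of Hodge type by reduction to the EL case. We do not consider these two extensions.

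Like the first approach, ours lifts a factor of the decomposition $H_k=X\times Y$, but it does so directly. The hypothesis on $x$ implies that
\[
\textit{no character of $O_F$ occurs both in $\Lie X^D$ and in $\Lie Y$.}
\]
By Cartier duality, there is then no nonzero $O_F$-linear homomorphism from $X[p]$ to the vector group $\Lie Y$. Now lift $X$ to a smooth formal subscheme of $H$ through the origin. To first order, its failure to be stable under multiplication by $p$ is a map $f:X\to\Lie Y$. The restriction of $f$ to $X[p]$ is an $O_F$-linear homomorphism, hence zero. It follows that $f=\varphi\circ[p]$, and $\varphi$ is the correction that makes the subscheme a subgroup to the next order. This is the whole construction (Proposition \ref{lift}). The same condition on characters gives uniqueness and the statement about Harder-Narasimhan polygons, which play no part in the construction.

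Several ingredients are borrowed. The exterior power argument over $k$ is Katz's. The passage through $\Hom(X[p],\Ga)$ is the idea behind the universal vector extension (\cite{Me}, chapter IV), and the space that vanishes here is the one in which Grothendieck-Messing theory would place the obstruction. Correcting coordinates step by step, and using commutation with $[p]$ to control a group law, go back to Lubin and Tate \cite{LT1,LT2}. The eigenspace count in Proposition \ref{slopes} comes from Raynaud \cite{Ra}, and polarizations are handled through uniqueness as in \cite{MV}.

Section 2 lists the standard results that we use. Section 3 defines the polygons and proves one inequality between their slopes. Section 4 contains the lifting argument, and section 5 deduces the theorems.

\section{Formal groups and finite flat group schemes}

Throughout, $K|\Q_p$ is complete for a real valuation, normalized so that $p$ has valuation $1$. We write $O_K$, $\m$ and $k$ for its ring of integers, maximal ideal and residue field. All groups are commutative, and $D$ denotes Cartier or Serre duality.

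\subsection{Formal groups}\label{formal}
Let $A$ be $O_K$, $k$, or $O_K/\varpi$ with $0\ne\varpi\in\m$. The functor $G\mapsto G[p^\infty]$ is an equivalence from the formal Lie groups $G=\Spf A[[u_1,\dots,u_a]]$ on which $[p]$ is finite and free, to the $p$-divisible groups over $A$ with connected special fiber (\cite{Ta}, Proposition 1; \cite{Me}, II.4, for non-noetherian $A$). It applies in particular to the connected part $H^0$ of any $p$-divisible group $H$. Since $[p]$ is a $G[p]$-torsor, flat descent shows that $\varphi\mapsto\varphi\circ[p]$ is a bijection from $A[[u]]$ onto the set of series invariant under translation by $G[p]$.

\subsection{Duality and Dieudonn\'e modules}\label{duality}
For a finite locally free group scheme $G$ over a ring, $f\mapsto1+\varepsilon f$ gives a functorial isomorphism
\[
\Hom(G,\Ga)\simeq\Lie G^D .
\]
Over a perfect field of characteristic $p$, a $p$-divisible group $X$ is classified by its covariant Dieudonn\'e module $M$. One has $\Lie X=M/VM$ and $(\Lie X^D)^\vee=VM/pM$. The isocrystal $M[1/p]$ is the direct sum of its isoclinic parts. The slopes of $X$ are those of $V$. They lie in $[0,1]$ and add up to $\dim X$, and duality replaces a slope $s$ by $1-s$. The group $X$ is connected if and only if $0$ is not a slope. See \cite{De}, where the contravariant convention is used.

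\subsection{The Harder-Narasimhan filtration}\label{HNreview}
Let $G\neq0$ be a finite flat group scheme over $O_K$, of order $p^{\hgt G}$, and let $\omega_G$ be its cotangent module at the origin. The degree of a torsion module $\bigoplus O_K/a_i$ is the valuation of $\prod a_i$. Put $\deg G=\deg\omega_G$ and $\mu(G)=\deg G/\hgt G$. One calls $G$ semistable if no nonzero finite flat subgroup has larger slope $\mu$.

By \cite{F1}, Th\'eor\`eme 2, $G$ has a unique filtration with semistable quotients of strictly decreasing slopes, and this filtration is stable under $\End(G)$. It defines a concave polygon $\HN(G)$ from $(0,0)$ to $(\hgt G,\deg G)$, with first slope $\mu_{\max}(G)$ and last slope $\mu_{\min}(G)$. We need two formal properties. First, $\mu_{\min}(G)=1-\mu_{\max}(G^D)$. Second, if $0\to G'\to G\to G''\to0$ is exact and $\mu_{\min}(G')\ge\mu_{\max}(G'')$, then $\HN(G)$ is the concatenation of $\HN(G')$ and $\HN(G'')$ (\cite{F1}, Proposition 10).

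\section{Polygons and signatures}

Fix an unramified extension $F|\Q_p$ of degree $d$. Let $q=p^d$ and let $\Gamma\subset O_F^\times$ be the group of $(q-1)$-th roots of unity, so that $O_F=\Z_p[\Gamma]$. The letter $\tau$ runs over the $d$ embeddings $F\to\ov K$, which we identify with the embeddings $\F_q\to\ov k$. The Frobenius $\sigma$ permutes them cyclically.

A \emph{$p$-divisible $O_F$-module} is a $p$-divisible group $H$ with a $\Z_p$-algebra homomorphism $\iota:O_F\to\End(H)$. No condition is imposed on the Lie algebra. We let $\alpha\in O_F$ act on $H^D$ by $\iota(\alpha)^D$, and usually omit $\iota$. In the PEL cases one is also given an isomorphism $\lambda:H\to H^D$. It is $O_F$-linear in the symplectic case, and semilinear for an involution of $F$ in the unitary case. We never use the condition $\lambda^D=\pm\lambda$.

Let $H$ be a $p$-divisible $O_F$-module over $O_K$ or $k$. The Dieudonn\'e module of $H_{\ov k}$ is a sum of eigenspaces $\bigoplus M_\tau$, and $VM_{\sigma\tau}\subset M_\tau$. Hence all $M_\tau$ have the same rank $n$, and $H$ has height $dn$. The \emph{signature} of $H$ is the family $p_\tau(H)=\dim(\Lie H_{\ov k})_\tau$. It is additive in exact sequences, and by \ref{duality}
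\[
p_\tau(H^D)=n-p_\tau(H).
\]

\begin{definition}[cf. \cite{Sh}, section 3]
The \emph{Newton polygon} $\Newt(H)$ is the concave polygon on $[0,n]$ whose slopes are those of $H_{\ov k}$, with multiplicities divided by $d$. The \emph{Hodge polygon} and, for $H$ over $O_K$, the \emph{Harder-Narasimhan polygon} \cite{F2} are
\[
\Hdg(H)(t)=\frac1d\sum_\tau\min(t,p_\tau(H)),\qquad
\HN(H)(t)=\lim_{m\to\infty}\frac{\HN(H[p^m])(mdt)}{md}.
\]
\end{definition}

All three run from $(0,0)$ to $(n,\dim H/d)$ and do not depend on $\lambda$. End points are not counted as break points. In the PEL cases, the Newton and Hodge polygons are invariant under the symmetry $s\mapsto1-s$ of their slopes. If $x$ has abscissa $r$, the symmetric point $\hat x$ has abscissa $n-r$.

We need only the following bounds on the extreme Harder-Narasimhan slopes.

\begin{proposition}\label{slopes}
Let $H\neq0$ be a $p$-divisible $O_F$-module over $O_K$. For all $m\ge1$,
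\[
\mu_{\max}(H[p^m])\le\frac{\#\{\tau: p_\tau(H)\ne0\}}d,\qquad
\mu_{\min}(H[p^m])\ge\frac{\#\{\tau: p_\tau(H^D)=0\}}d .
\]
\end{proposition}

\begin{proof}
The second inequality is the first one for $H^D$. For the first, we must bound $\mu(G)$ for an $O_F$-stable finite flat subgroup $G\subset H[p^m]$. After enlarging $K$, we may assume that $F\subset K$ and that $G_K$ is constant. The module $\omega_G=\bigoplus\omega_{G,\tau}$ is a quotient of $\omega_{H[p^m]}$, so $\omega_{G,\tau}=0$ if $p_\tau(H)=0$. It therefore suffices to show that $\deg\omega_{G,\tau}\le\hgt G/d$ for every $\tau$ and every finite flat $O_F$-module scheme $G$ with $G_K$ constant.

Filter $G$ by the schematic closures of a composition series of $G(K)$. Since $\omega$ is right exact, we are reduced to the case $G(K)\simeq\F_q$. Let $J$ be the augmentation ideal of $G$. Then $J\otimes K$ is the regular representation of $\Gamma$. As $q-1$ is invertible in $O_K$, the module $J$ is a direct sum of $\Gamma$-eigenspaces that are free of rank one. So $\omega_{G,\tau}=(J/J^2)_\tau$ is cyclic. It is killed by $p$, hence has degree at most $1=\hgt G/d$.
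\end{proof}

\begin{definition}
Let $X,Y$ be $p$-divisible $O_F$-modules over $O_K$ or $k$. We say that $X$ \emph{dominates} $Y$ if, for every $\tau$, either $p_\tau(X^D)=0$ or $p_\tau(Y)=0$.
\end{definition}

\begin{corollary}\label{concat}
Let $0\to H'\to H\to H''\to0$ be an exact sequence of nonzero $p$-divisible $O_F$-modules over $O_K$, where $H'$ dominates $H''$. Then the Hodge and Harder-Narasimhan polygons of $H$ are the concatenations of those of $H'$ and $H''$.
\end{corollary}

\begin{proof}
For each $\tau$, either the $\tau$-term of $\Hdg(H')$ has only slope $1$, or that of $\Hdg(H'')$ has only slope $0$. Their concatenation is thus the $\tau$-term of $\Hdg(H)$. Next, Proposition \ref{slopes} gives $\mu_{\min}(H'[p^m])\ge\mu_{\max}(H''[p^m])$. Apply \ref{HNreview} and let $m\to\infty$.
\end{proof}

\section{Lifting formal subgroups}

\begin{lemma}\label{vanish}
Suppose that $X$ dominates $Y$ over $k$. Over any $k$-algebra $R$, every $O_F$-linear homomorphism from $X[p^m]$ to the vector group $\Lie Y$ is zero.
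\end{lemma}

\begin{proof}
Such a homomorphism is an $O_F\otimes k$-linear map
\[
(\Lie Y)^\vee\longrightarrow\Hom(X[p^m]_R,\Ga)=\Lie X^D\otimes_kR .
\]
After extension of scalars to $\ov k$, no $\tau$ occurs on both sides.
\end{proof}

The lemma has two consequences. The first will give existence, and the second uniqueness.

\begin{proposition}\label{lift}
Let $\varpi\in\m$ divide $p$, let $R=O_K/\varpi$, and fix a section $k\to R$ of the residue map. Let $H$ be a $p$-divisible $O_F$-module over $O_K$ with $H_R\simeq X_R\times Y_R$, where $X,Y$ are $p$-divisible $O_F$-modules over $k$. If $X$ is connected and dominates $Y$, then $X_R$ lifts to an $O_F$-stable $p$-divisible subgroup of $H$.
\end{proposition}

\begin{proof}
Replacing $H$ and $Y$ by their connected parts, we may regard all three groups as formal groups. Choose coordinates $u=(u_1,\dots,u_a)$ on $X$ and $v=(v_1,\dots,v_b)$ on $Y$, and lift them to coordinates $(u,v)$ on $H$ centered at the origin. Let $i(u)$ be the point $(u,0)$. Using the operations of $H$, define $b$-tuples of power series
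\[
c(u,u')=v\bigl(i(u)+i(u')\bigr),\qquad f_\alpha(u)=v\bigl(\alpha\, i(u)\bigr)\quad(\alpha\in O_F).
\]
They satisfy $c(u,0)=0$ and $f_\alpha(0)=0$, and they are divisible by $\varpi$. They all vanish exactly when $\{v=0\}$ is an $O_F$-stable formal subgroup.

\medskip
\noindent\emph{Claim. If $c$ and all $f_\alpha$ are divisible by $\varpi^j$, with $j\geq1$, then they become divisible by $\varpi^{j+1}$ after $v$ is replaced by $v-\varpi^j\varphi(u)$, for some $\varphi$ with $\varphi(0)=0$.}
\medskip

Let $P,Q$ be points of $H$ whose coordinates are power series without constant terms, and whose $v$-coordinates are divisible by $\varpi^j$. Expand the operations of $H$ in powers of the $v$-coordinates. The terms of degree $0$ are $c$ and $f_\alpha$. Modulo $\varpi$, the terms of degree $1$ are those of $Y$, because $H_R$ is a product. Hence, modulo $\varpi^{j+1}$,
\begin{equation}\label{expand}
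\begin{split}
v(P+Q)&\equiv v(P)+v(Q)+c(u(P),u(Q)),\\
v(\alpha P)&\equiv\alpha\cdot v(P)+f_\alpha(u(P)).
\end{split}
\end{equation}
Here $\alpha\cdot{}$ is the action on $\Lie Y=k^b$, which is zero for $\alpha=p$.

Let $\bar c$ and $\bar f_\alpha$ be the reductions of $c/\varpi^j$ and $f_\alpha/\varpi^j$ modulo $\varpi$. We view them as maps from $X_R\times X_R$ and $X_R$ to $\Lie Y$. Apply \eqref{expand} to the two identities
\[
p\bigl(i(u)+i(u')\bigr)=p\,i(u)+p\,i(u'),\qquad p\bigl(\alpha\, i(u)\bigr)=\alpha\bigl(p\,i(u)\bigr).
\]
Writing $\oplus$ and $[\alpha]$ for the operations of $X$, we obtain
\begin{equation}\label{key}
\begin{split}
\bar f_p(u\oplus u')&=\bar f_p(u)+\bar f_p(u')+\bar c([p]u,[p]u'),\\
\bar f_p([\alpha]u)&=\alpha\cdot\bar f_p(u)+\bar f_\alpha([p]u).
\end{split}
\end{equation}
For a point $t$ of $X[p]$ with values in any $R$-algebra, these read
\[
\bar f_p(u\oplus t)=\bar f_p(u)+\bar f_p(t),\qquad \bar f_p([\alpha]t)=\alpha\cdot\bar f_p(t).
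\]
So the restriction of $\bar f_p$ to $X[p]_R$ is an $O_F$-linear homomorphism. It is zero by Lemma \ref{vanish}. Thus $\bar f_p$ is invariant under translation by $X[p]_R$, and by \ref{formal} we have $\bar f_p=\bar\varphi\circ[p]$ with $\bar\varphi\in R[[u]]^b$ and $\bar\varphi(0)=0$.

Lift $\bar\varphi$ to $\varphi\in O_K[[u]]^b$ with $\varphi(0)=0$, and replace $v$ by $v-\varpi^j\varphi(u)$. Nothing changes modulo $\varpi^j$. The new $i(u)$ has old coordinates $(u,\varpi^j\varphi(u))$, so by \eqref{expand} the new $\bar f_p$ is $\bar f_p-\bar\varphi\circ[p]=0$. In the new coordinates, \eqref{key} therefore says that
\[
\bar c([p]u,[p]u')=0,\qquad\bar f_\alpha([p]u)=0 .
\]
Composition with $[p]$ is injective, on $X_R\times X_R$ and on $X_R$. So $\bar c=0$ and $\bar f_\alpha=0$, which proves the claim.

The successive changes of coordinates converge $\varpi$-adically. In the limit, $Z=\{v=0\}=\Spf O_K[[u]]$ is an $O_F$-stable formal subgroup of $H$ lifting $X_R$. The map $[p]$ is finite and free on $Z$, because it is so modulo $\varpi$ and $O_K[[u]]$ is $\varpi$-adically complete without $\varpi$-torsion. The required subgroup is $Z[p^\infty]$.
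\end{proof}

\begin{proposition}\label{rigid}
Suppose that $H'$ dominates $H''$ over $O_K$. An $O_F$-linear homomorphism $g:H'\to H''$ that vanishes on the special fiber is zero.
\end{proposition}

For a discrete valuation this is the usual rigidity of homomorphisms, and domination is not needed. The following proof works for any valuation.

\begin{proof}
Suppose that $g$ is nonzero on $H'[p^m]$. Let $J$ be the augmentation ideal of $H''[p^m]$. Then $g^*:J\to\mathcal O(H'[p^m])$ is a map of finite free $O_K$-modules, so $g^*=ah$ with $0\neq a\in\m$ and $h\not\equiv0$ modulo $\m$. Let $\Delta$ denote comultiplication. For $y,z\in J$ we have $\Delta y\in y\otimes1+1\otimes y+J\otimes J$, and therefore
\[
h(yz)=a\,h(y)h(z),\qquad\Delta h(y)\equiv h(y)\otimes1+1\otimes h(y)\pmod a .
\]
So $h$ reduces to a nonzero $O_F\otimes k$-linear map from $(J/J^2)\otimes k=(\Lie H''_k)^\vee$ to $\Hom(H'_k[p^m],\Ga)$. This contradicts Lemma \ref{vanish}.
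\end{proof}

\section{The Hodge-Newton filtration}

Let $H$ be a $p$-divisible $O_F$-module of height $dn$ over $O_K$. Write $p_\tau=p_\tau(H)$ and $t^+=\max(t,0)$. Our hypothesis is the following.

\medskip
\noindent(HN): \textit{$x$ is a break point of $\Newt(H)$, of abscissa $r$, and it lies on $\Hdg(H)$.}
\medskip

We start over the residue field. The result is known (\cite{Ka}, Theorem 1.6.1; \cite{Ko}; \cite{MV}), and we include Katz's argument for completeness.

\begin{proposition}\label{decomp}
Assume (HN), with $k$ perfect. Then $H_k=X\times Y$ as $O_F$-modules, where $\Newt(X)$ and $\Newt(Y)$ are the parts of $\Newt(H)$ before and after $x$. The group $X$ is connected, and
\begin{equation}\label{sign}
p_\tau(X^D)=(r-p_\tau)^+,\qquad p_\tau(Y)=(p_\tau-r)^+ .
\end{equation}
In particular $X$ dominates $Y$.
\end{proposition}

\begin{proof}
Let $M$ be the Dieudonn\'e module of $H_k$. Write $M[1/p]=N'\oplus N''$, where $N'$ has the slopes before $x$ and $N''$ those after $x$. Both summands are $O_F$-stable. To obtain the decomposition we must show that the projection $\pi$ onto $N''$ preserves $M$. For this we may assume $k=\ov k$.

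Put $s=n-r$. The map $V:M_{\sigma\tau}\to M_\tau$ has $n-p_\tau$ elementary divisors equal to $1$, and the others equal to $p$. So its $s$-th exterior power is divisible by $p^{(p_\tau-r)^+}$. Hence each $\bigwedge^sM_\tau$ is stable under $U=p^{-e}\bigwedge^sV^d$, where
\[
e=\sum_\tau(p_\tau-r)^+=d\bigl(\Hdg(H)(n)-\Hdg(H)(r)\bigr)=d\bigl(\Newt(H)(n)-\Newt(H)(r)\bigr).
\]
The last expression shows that $U$ has slope $0$ on the line $\bigwedge^sN''_\tau$. Since $x$ is a break point, $U$ has positive slopes on the complement $\ker\bigwedge^s\pi$.

Write $w\in\bigwedge^sM_\tau$ as $w_0+w_+$ accordingly. For large $j$, both $U^jw$ and $U^jw_+$ lie in $\bigwedge^sM_\tau$. Hence so does $U^jw_0$, which is a unit multiple of $w_0$. This proves that
\[
\textstyle\bigwedge^s(\pi M_\tau)\subset\bigwedge^sM_\tau\cap\bigwedge^sN''_\tau=\bigwedge^s(M_\tau\cap N'').
\]
The rank $s$ lattices $M_\tau\cap N''\subset\pi M_\tau$ are therefore equal, as required.

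The slopes of $X$ exceed those of $Y$, so they are positive and $X$ is connected. Finally $p_\tau(X)\le\min(r,p_\tau)$ for every $\tau$, while
\[
\sum_\tau p_\tau(X)=\dim X=d\Newt(H)(r)=d\Hdg(H)(r)=\sum_\tau\min(r,p_\tau).
\]
Thus $p_\tau(X)=\min(r,p_\tau)$, which gives \eqref{sign}.
\end{proof}

Under (HN), a \emph{Hodge-Newton subgroup at $x$} is an $O_F$-stable $p$-divisible subgroup $H_x\subset H$ whose Newton polygon is the part of $\Newt(H)$ before $x$. Its other properties are automatic, for any $K$.

\begin{corollary}\label{props}
Assume (HN), and let $H_x$ be a Hodge-Newton subgroup at $x$.
\begin{enumerate}
\item The three polygons of $H$ pass through $x$, which cuts them into those of $H_x$ and $H/H_x$. If $k$ is perfect, then $H_{x,k}$ is an $O_F$-linear direct factor of $H_k$.
\item Suppose that $x'$ also satisfies (HN), with abscissa $r'\ge r$, and let $H_{x'}$ be a Hodge-Newton subgroup at $x'$. Then $H_x\subset H_{x'}$. In particular $H_x$ is unique.
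\end{enumerate}
\end{corollary}

\begin{proof}
Over $\ov k$, or over $k$ if it is perfect, the Dieudonn\'e module of $H_x$ is a saturated submodule of $M$ spanning $N'$. So the fiber of $H_x$ is the factor $X$ of Proposition \ref{decomp}. Now (1) follows from Corollary \ref{concat}.

By \eqref{sign}, $p_\tau(H_x^D)=(r-p_\tau)^+$ and $p_\tau(H/H_{x'})=(p_\tau-r')^+$. So $H_x$ dominates $H/H_{x'}$. These two groups have no slope in common, so the map $H_x\to H/H_{x'}$ vanishes on the special fiber. It is zero by Proposition \ref{rigid}.
\end{proof}

\begin{theorem}[The EL case]\label{EL}
Let $K$ be discretely valued with $k$ perfect, and assume (HN). Then $H$ has a unique Hodge-Newton subgroup at $x$, and it has the properties in Corollary \ref{props}(1).
\end{theorem}

\begin{proof}
Only existence remains. Apply Proposition \ref{lift} to the decomposition of Proposition \ref{decomp}, taking for $\varpi$ a uniformizer, so that $R=k$.
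\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry $\hat x$ also satisfies (HN). Condition (3) forces $H_1=H_x$ and $H_2=H_{\hat x}$, and we define $H_1,H_2$ in this way. By Corollary \ref{props}(2) we have $H_1\subset H_2$, with equality if $x=\hat x$.

Apply Corollary \ref{props}(1) to $H_2\subset H$. If $x\ne\hat x$, it shows that $H_2$ satisfies (HN) at $x$, so it applies to $H_1\subset H_2$ as well. This gives (2) and (3).

The $O_F$-stable subgroup $(H/H_2)^D\subset H^D$ has height $dr$ and carries the $dr$ largest slopes of $H^D$. Its inverse image under $\lambda$ is therefore a Hodge-Newton subgroup of $H$ at $x$, and so equals $H_1$. In the same way $\lambda^{-1}((H/H_1)^D)=H_2$. This is (1).
\end{proof}

Discreteness was used only to make $H$ constant modulo some $\varpi\in\m$. In general, this follows from the hypothesis made in \cite{Sh}, Theorem 5.7. Let $C$ be the completion of $\ov K$.

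\begin{definition}[cf. \cite{F2}; \cite{Sh}, Definition 5.6]
Consider the following condition.
\begin{itemize}
\item[(M)] The field $k$ is perfect and, for some section $k\to O_K/p$, the identity of $H_k$ lifts to a quasi-isogeny $\rho:H_k\otimes_kO_K/p\to H\otimes_{O_K} O_K/p$.
\end{itemize}
We call $H$ \emph{modular} if (M) holds for $H$ over $O_K$ or for $H_{O_C}$ over $O_C$. The quasi-isogeny is not required to be $O_F$-linear.
\end{definition}

\begin{theorem}\label{general}
Let $K|\Q_p$ be complete for any rank one valuation, and let $H$ be modular. Under (HN), the conclusions of Theorems \ref{main} and \ref{EL} hold, except that the splitting over $k$ is asserted only when $k$ is perfect.
\end{theorem}

\begin{proof}
Corollary \ref{props} and the deduction of Theorem \ref{main} are valid for any $K$. So it suffices to construct $H_x$.

Suppose first that $H$ satisfies (M). Choose $m$ such that $p^m\rho$ is a homomorphism. Its restriction to the $p^m$-torsion vanishes modulo $\m$. This restriction is given by a finite matrix, so it already vanishes over $R=O_K/\varpi$, for some $\varpi\in\m$ dividing $p$. Thus $\rho_R$ is a homomorphism. The average
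\[
\frac1{q-1}\sum_{\zeta\in\Gamma}\iota(\zeta)\,\rho_R\,\iota(\zeta)^{-1}:\ H_k\otimes_kR\longrightarrow H_R
\]
is $O_F$-linear and lifts the identity. It is an isomorphism, by Nakayama's lemma at each finite level. Propositions \ref{decomp} and \ref{lift} now give $H_x$.

If instead $H_{O_C}$ satisfies (M), we obtain a Hodge-Newton subgroup $H'\subset H_{O_C}$. By uniqueness it is stable under $\mathrm{Gal}(\ov K/K)$. So $H'[p^m](C)\subset H[p^m](\ov K)$ defines a subgroup of the \'etale group $H[p^m]_K$. Let $G_m$ be its schematic closure in $H[p^m]$. Then $G_m\otimes O_C=H'[p^m]$, because both are flat closed subgroups with the same generic fiber. By faithful flatness, the $G_m$ form an $O_F$-stable $p$-divisible subgroup of $H$. This is $H_x$.
\end{proof}

\begin{remark}
Scholze and Weinstein have shown that every $p$-divisible group over $O_C$ is quasi-isogenous, modulo $p$, to one defined over $\ov{\F}_p$ (\cite{SW}, Theorem 5.1.4). So modularity is in fact automatic. We have not used this result.
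\end{remark}

\begin{thebibliography}{99}

\bibitem{De} M. Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem{F1} L. Fargues, \emph{La filtration de Harder-Narasimhan des sch\'emas en groupes finis et plats}, J. reine angew. Math. 645 (2010), 1--39.

\bibitem{F2} L. Fargues, \emph{Th\'eorie de la r\'eduction pour les groupes $p$-divisibles}, preprint.

\bibitem{Ho} S. Hong, \emph{On the Hodge-Newton filtration for $p$-divisible groups of Hodge type}, Math. Z. 291 (2019); arXiv:1606.06398.

\bibitem{Ka} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{Ko} R. Kottwitz, \emph{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. (2003), no. 26, 1433--1447.

\bibitem{LT1} J. Lubin, J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965), 380--387.

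\bibitem{LT2} J. Lubin, J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966), 49--59.

\bibitem{Man} E. Mantovan, \emph{On non-basic Rapoport-Zink spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 671--716.

\bibitem{MV} E. Mantovan, E. Viehmann, \emph{On the Hodge-Newton filtration for $p$-divisible $\mathcal O$-modules}, Math. Z. 266 (2010), 193--205; arXiv:0710.4194.

\bibitem{Mar} A. Marrama, \emph{Hodge-Newton filtration for $p$-divisible groups with ramified endomorphism structure}, Doc. Math. 27 (2022); arXiv:2010.13293.

\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{Mo} B. Moonen, \emph{Serre-Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004), 223--269; arXiv:math/0203288.

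\bibitem{Ra} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{SW} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013), 145--237; arXiv:1211.6357.

\bibitem{Sh} X. Shen, \emph{On the Hodge-Newton filtration for $p$-divisible groups with additional structures}, Int. Math. Res. Not. (2014), no. 13; arXiv:1203.2541.

\bibitem{Ta} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
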